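# A short proof of the operator orthogonality relation on the affine group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berge, Berge, Luef and Skrettingland proved that the affine convolution of a trace-class operator with an admissible operator is integrable, and computed its integral. We prove their theorem in full, including the norm bound, by one application of Plancherel's theorem on the real line. The point is that the convolution is the pointwise inner product of two ordinary Fourier transforms. The Duflo–Moore orthogonality relation is not used, and it comes out as the rank-one case.

## 1. The theorem

Let $dm(r)=dr/r$ on $\mathbb R_+=(0,\infty)$, and let $H=L^2(\mathbb R_+,m)$. Inner products are linear in the first argument, and $(u\otimes v)f=\langle f,v\rangle u$. The affine group $\mathrm{Aff}=\mathbb R\times\mathbb R_+$ has right Haar measure $d\mu=dx\,dm(a)$. For $g=(x,a)$ put

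$$
U_gf(r)=e^{-2\pi ixr}f(ar),\qquad Df(r)=\sqrt r\,f(r).
$$

Thus $U_g$ is the unitary called $U(-x,a)$ in [1]. The unbounded operators $D$ and $D^{-1}$ have their maximal domains. The *convolution* of a trace-class operator $T$ with a bounded operator $S$ is the continuous function

$$
T\star S(g)=\operatorname{tr}(TU_g^*SU_g).
$$

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace norm and the Hilbert–Schmidt norm.

**Theorem.** *Let $S$ be a bounded operator and $R$ a trace-class operator on $H$ such that $S=DRD$, in the sense that*

$$
\langle Sf,h\rangle=\langle RDf,Dh\rangle\qquad(f,h\in\operatorname{dom}D).\tag{1}
$$

*Then for every trace-class operator $T$,*

$$
\int_{\mathrm{Aff}}|T\star S|\,d\mu\le\|T\|_1\|R\|_1
\qquad\text{and}\qquad
\int_{\mathrm{Aff}}T\star S\,d\mu=\operatorname{tr}(T)\operatorname{tr}(R).
$$

This is the central theorem of [1]. It is stated there in two forms, and both are covered. We use the numbering of the arXiv version.

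* In [1, Theorem 4.3], $S$ is the bounded extension of $DRD$. Then (1) holds because $D$ is symmetric.
* In [1, Corollary 4.5] and the introduction of [1], $S$ is *admissible*. This means that $S$ is bounded and nonzero, maps $\operatorname{dom}D$ into $\operatorname{dom}D^{-1}$, and $D^{-1}SD^{-1}$ extends to a trace-class operator $R$. Then $RDf=D^{-1}Sf$ for $f\in\operatorname{dom}D$, which gives (1).

No positivity is assumed, and $S$ need not be compact.

## 2. Earlier proofs and what is new

For $T=\psi\otimes\psi$ and $S=\eta\otimes\eta$ with $\eta\in\operatorname{dom}D^{-1}$, the theorem is the wavelet orthogonality relation of Duflo–Moore [4] and Grossmann–Morlet [6]:

$$
\int|\langle U_g\psi,\eta\rangle|^2\,d\mu(g)=\|\psi\|^2\|D^{-1}\eta\|^2.\tag{2}
$$

The operator formula on phase space, where no unbounded operator occurs, is due to Werner [11, Lemma 3.1]. An earlier version for positive operators, from 2006 work of Kiukas, is credited in [1] just before Corollary 4.5.

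The proof in [1] quotes (2) and then takes three steps.

1. It treats $T=\psi\otimes\phi$ with $\psi,\phi\in\operatorname{dom}D$. This uses a singular value expansion of $R$, the commutation relation between $D$ and $U_g$, and the exchange of left and right Haar measure under inversion.
2. It reaches arbitrary $\psi,\phi$ by a Cauchy sequence argument.
3. It reaches arbitrary $T$ by a second singular value expansion.

The bound and the integral formula are both carried through all three steps.

Halvdansson [7] extended the theorem to square-integrable representations of locally compact groups, again starting from (2). The most recent proof I know is Schroth's [9, §4.1], from 2026. He reports difficulty following the argument in [7] and returns to the three steps above. Enstad and Wendt [5] prove a version for ergodic actions on semifinite von Neumann algebras, using weights and the noncommutative Radon–Nikodym theorem.

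**What is new** is the proof. It establishes a single explicit formula for $T\star S$, equation (6) below, for all $T$ and $S$ at once. The bound is then Cauchy–Schwarz, and the integral formula is Parseval's identity.

| | Proof in [1], [9] | Proof below |
|---|---|---|
| Harmonic analysis quoted | Duflo–Moore relation (2) | Plancherel on $\mathbb R$ |
| Commutation relation, inversion, modular function | used | not used |
| Infinite series | two | none |
| Cases for $T$ | three | one |
| Passages to the limit | three | one, the limit defining the $L^2$ Fourier transform |

The ingredients have precedents. Combining Plancherel's theorem with the dilation invariance of $m$ is the classical route to (2), as in [6]. Hilbert–Schmidt factorization is a standard way to handle trace-class kernels; see Brislawn [2]. The operators $X_j^N$ below are affine analogues of the operator-window transforms of Skrettingland [10] and of Dörfler, Luef, McNulty and Skrettingland [3]. Bounded regularizations of the Duflo–Moore operator appear in [5].

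The observation that joins these is that cutting off $D$ at frequency $N$ produces exactly the $N$th partial Fourier integral of one fixed $L^2$ function.

## 3. The proof

We use two textbook facts.

**Kernels** [8, §VI.6]. The Hilbert–Schmidt class $\mathcal S_2$, with $\langle X,Y\rangle=\operatorname{tr}(Y^*X)$, is isometrically identified with $L^2(m\times m)$ by taking integral kernels. We use the same letter for an operator and its kernel, so that $(XY)(s,t)=\int X(s,r)Y(r,t)\,dm(r)$.

**Plancherel's theorem**, with a parameter $y$ in a $\sigma$-finite measure space. If $F\in L^2(dr\,dy)$, where $r\in\mathbb R_+$, then $\int_0^N e^{-2\pi ixr}F(r,y)\,dr$ converges in $L^2(dx\,dy)$ as $N\to\infty$ to a function $\widehat F$. The map $F\mapsto\widehat F$ preserves inner products.

**Proof of the theorem.** By polar decomposition, write

$$
T=A_1A_2^*,\qquad R=B_2^*B_1,\qquad\text{with}\quad\|A_j\|_2^2=\|T\|_1,\quad\|B_j\|_2^2=\|R\|_1 .
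$$

Then $\langle A_1,A_2\rangle=\operatorname{tr}T$ and $\langle B_1,B_2\rangle=\operatorname{tr}R$. Let $P_N$ be multiplication by the indicator of $(0,N]$. The operator $D_N=DP_N$ is bounded, and (1) gives $D_NRD_N=P_NSP_N$. Put

$$
X_j^N(g)=B_jD_NU_gA_j\qquad(j=1,2).
$$

Since $P_NY\to Y$ in $\mathcal S_2$ for each $Y\in\mathcal S_2$, we have for every $g$

$$
\langle X_1^N(g),X_2^N(g)\rangle=\langle SP_NU_gA_1,P_NU_gA_2\rangle\longrightarrow\langle SU_gA_1,U_gA_2\rangle=T\star S(g).\tag{3}
$$

On the other hand, the kernel of $X_j^N(x,a)$ at $(s,t)$ is the partial Fourier integral

$$
\int_0^N e^{-2\pi ixr}F_j(r,a,s,t)\,dr,\qquad\text{where}\quad F_j(r,a,s,t)=\frac{B_j(s,r)\,A_j(ar,t)}{\sqrt r}.\tag{4}
$$

The substitution $a\mapsto a/r$ preserves $m$ and separates the variables. Hence $F_j\in L^2\big(dr\,dm(a)\,dm(s)\,dm(t)\big)$, and

$$
\langle F_j,F_k\rangle=\langle A_j,A_k\rangle\,\langle B_j,B_k\rangle\qquad(j,k\in\{1,2\}).\tag{5}
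$$

By Plancherel's theorem, $X_j^N\to\widehat F_j$ in $L^2(\mu\times m\times m)=L^2(\mu;\mathcal S_2)$. By Cauchy–Schwarz, the left side of (3) therefore converges in $L^1(\mu)$ to $\langle\widehat F_1(g),\widehat F_2(g)\rangle$. A pointwise limit and an $L^1$ limit agree almost everywhere, so

$$
\boxed{\,T\star S(g)=\langle\widehat F_1(g),\widehat F_2(g)\rangle\quad\text{for almost every }g.\,}\tag{6}
$$

From (5) and (6),

$$
\int|T\star S|\,d\mu\le\|F_1\|\,\|F_2\|=\|T\|_1\|R\|_1,
\qquad
\int T\star S\,d\mu=\langle F_1,F_2\rangle=\operatorname{tr}(T)\operatorname{tr}(R).\qquad\blacksquare
$$

## 4. Two complements

Neither is needed for the proof above.

### 4.1. Why the cutoff is there

One might try to shorten the proof by reducing to positive $S$ by linearity, or by choosing the factorization so that both operators $B_jD$ are bounded. Neither is possible in general.

**Proposition.** *There is an admissible operator $S$ that is not a finite linear combination of positive admissible operators. For this $S$, the operator $B_1D$ is unbounded in every Hilbert–Schmidt factorization $R=B_2^*B_1$.*

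**Proof.** Take an orthonormal sequence $(u_n)_{n\ge1}$ supported in $[\tfrac12,1]$, and unit vectors $v_n$ supported in $[4^n,4^{n+1})$. The strongly convergent sum $S=\sum_n u_n\otimes v_n$ is a partial isometry of infinite rank, and its range lies in $\operatorname{dom}D^{-1}$. Since $\|D^{-1}u_n\|\le\sqrt2$ and $\|D^{-1}v_n\|\le2^{-n}$, the operator

$$
R=\sum_n D^{-1}u_n\otimes D^{-1}v_n
$$

is trace class. It extends $D^{-1}SD^{-1}$, so $S$ is admissible. Note that $P_1S=S$ is not Hilbert–Schmidt.

Let $Q$ be positive and admissible, with associated trace-class operator $R_Q$. Then $P_1QP_1=D_1R_QD_1$ is trace class. So $P_1Q^{1/2}$ is Hilbert–Schmidt, and hence so is $P_1Q$. This proves the first claim.

If $B_1D$ had a bounded extension $C$, then (1) would give $P_1S=D_1B_2^*C\in\mathcal S_2$. This proves the second claim. $\blacksquare$

In particular, the admissible operators of [1] are not all contained in the span of the positive ones, which is the class called admissible in [5].

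### 4.2. Other groups

The argument also replaces the three-step proof in the setting of [7, 9]. There $U$ is an irreducible square-integrable representation of a $\sigma$-compact locally compact group on a separable Hilbert space, and $\mu$ is right Haar measure. The positive injective self-adjoint operator $D$ is *defined* by (2), so in this setting (2) is part of the data.

Let $P_N$ be the spectral projection of $D^2$ for $(0,N]$, and let $D_N=DP_N$. For $A,B\in\mathcal S_2$ and an orthonormal basis $(e_k)$, sum (2) over $\psi=Ae_k$ and $\eta=D_NB^*e_l$. This gives

$$
\int\|BD_NU_gA\|_2^2\,d\mu(g)=\|A\|_2^2\,\|BP_N\|_2^2 .
$$

Replacing $B$ by $B(I-P_M)$ with $M<N$ shows that the functions $g\mapsto BD_NU_gA$ form a Cauchy sequence in $L^2(\mu;\mathcal S_2)$. The limit is bilinear in $(A,B)$ and has norm $\|A\|_2\|B\|_2$. By polarization in $A$ and in $B$, the limits $X_j$ of $X_j^N$ satisfy

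$$
\langle X_j,X_k\rangle=\langle A_j,A_k\rangle\langle B_j,B_k\rangle .
$$

Equation (3) is unchanged, and the proof ends as before with $X_j$ in place of $\widehat F_j$.

## Appendix. The parity formulas

The main result of Section 3.5 of [1], Theorem 3.21, is independent of the theorem above. For completeness we record that its two formulas follow by direct substitution. No novelty is claimed here.

Put $\lambda(u)=ue^u/(e^u-1)$, so that $\lambda(u)/\lambda(-u)=e^u$ and $\lambda(u)-\lambda(-u)=u$. For $\psi,\phi$ bounded by $C(1+|\log r|)^{-2}$, the affine Wigner distribution is

$$
W^{\psi,\phi}(x,a)=\int_{\mathbb R}\psi(a\lambda(u))\,\overline{\phi(a\lambda(-u))}\,e^{-2\pi ixu}\,du .
$$

By the first identity for $\lambda$, the integrand is at most $C^2(1+|u|)^{-2}$ in modulus. The parity operator is the form $\langle P_{\mathrm{Aff}}\psi,\phi\rangle=W^{\psi,\phi}(0,1)$. The second identity for $\lambda$ gives

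$$
\langle P_{\mathrm{Aff}}U_g\psi,U_g\phi\rangle=W^{\psi,\phi}(g),
$$

which is the formula $(\psi\otimes\phi)\star P_{\mathrm{Aff}}=W^{\psi,\phi}$.

The substitution $u\mapsto-u$ gives $\overline{W^{\phi,\psi}}=W^{\psi,\phi}$. So for $f\in L^1(\mu)$, the Weyl quantization $A_f$ satisfies

$$
\langle A_f\psi,\phi\rangle:=\int f\,\overline{W^{\phi,\psi}}\,d\mu=\int f(g)\,\langle P_{\mathrm{Aff}}U_g\psi,U_g\phi\rangle\,d\mu(g).
$$

This is $A_f=f\star P_{\mathrm{Aff}}$, with the convolution read as a weak integral.

## References

[1] E. Berge, S. M. Berge, F. Luef, E. Skrettingland, *Affine quantum harmonic analysis*, J. Funct. Anal. 282 (2022), 109327; arXiv:2102.13006.

[2] C. Brislawn, *Kernels of trace class operators*, Proc. Amer. Math. Soc. 104 (1988), 1181–1190.

[3] M. Dörfler, F. Luef, H. McNulty, E. Skrettingland, *Time-frequency analysis and coorbit spaces of operators*, arXiv:2210.04844.

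[4] M. Duflo, C. C. Moore, *On the regular representation of a nonunimodular locally compact group*, J. Funct. Anal. 21 (1976), 209–243.

[5] U. Enstad, H. Wendt, *A Duflo–Moore theorem for ergodic group actions on semifinite von Neumann algebras*, arXiv:2508.15575.

[6] A. Grossmann, J. Morlet, *Decomposition of Hardy functions into square integrable wavelets of constant shape*, SIAM J. Math. Anal. 15 (1984), 723–736.

[7] S. Halvdansson, *Quantum harmonic analysis on locally compact groups*, J. Funct. Anal. 285 (2023), 110096; arXiv:2210.08314.

[8] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.

[9] F. Schroth, *Eigenvalue accumulation for operator convolutions on locally compact groups*, arXiv:2603.08141.

[10] E. Skrettingland, *Equivalent norms for modulation spaces from positive Cohen's class distributions*, arXiv:2006.03245.

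[11] R. Werner, *Quantum harmonic analysis on phase space*, J. Math. Phys. 25 (1984), 1404–1411.
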